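# Convergence of the Width Expansion for Unstable Fundamental Fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Probabilities of processes with unstable particles can be expanded in the widths if they are treated as distributions [1]. We prove that this expansion exists for any finite set of unitarity diagrams, at any loop order, with massless particles, thresholds and phase-space cuts. For analytic weights it converges, and its coefficients determine the line shape point by point. The exponents are rational but need not be integers: a tree process away from all decay thresholds produces a half-integer power of the coupling.

Precision calculations for the $Z$, the $W$ and the top quark exploit the smallness of width relative to mass. Tkachov's modified perturbation theory (MPT) [1] expands in this ratio completely. This Letter answers two questions about it: for which diagrams does the expansion exist, and does it determine the quantity being expanded?

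Take the process $q_1\bar q_2\to X\to l_1\bar l_2$ and put $\gamma=g^2$, $\tau=M^2-Q^2$. The resummed propagator [2] is $\Delta=[\tau-\gamma\Sigma(Q^2)]^{-1}$. The Taylor coefficients of $|\Delta|^2$ in $\gamma$ are not integrable, but an expansion does exist after integration with a smooth weight. For constant $\Sigma=if$, $f>0$, it reads

$$|\Delta|^2=\frac{\pi}{\gamma f}\,\delta(\tau)+\mathrm{VP}[\tau^{-2}]+O(\gamma).\tag{1}$$

Ref. [1] obtains (1) with a running self-energy and gives counterterm rules for diagrams with soft photons. It excludes non-zero thresholds and $t$-channel singularities. Nekrasov analysed the gauge cancellations [3] and extended MPT to all orders for pair production, treating the soft and Coulomb contributions separately [4]. These series are asymptotic, and their accuracy has been tested numerically [5]. Distributional series for a single pole are also studied in [6]. The effective theory of [7] is based on expansion by regions, and the complex-mass scheme [8] leaves the widths unexpanded. We know of no remainder bound or convergence theorem for general diagrams in any of these approaches.

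Our argument has three steps.

(i) A compactly supported distribution is determined by its values on the weights $\prod_j(z_j-x_j)^{-1}$.

(ii) With these weights, every diagram belongs to a class of functions that have convergent power-and-log series.

(iii) The radius of convergence may collapse as $z$ approaches certain hypersurfaces. Holomorphy in $z$ removes this non-uniformity and yields estimates for arbitrary weights.

Step (ii) applies the integration theory of Lion, Rolin, Comte, Cluckers and Miller [9–11]. Asymptotic expansions obtained by resolving singularities are classical [12]. For Feynman integrals, power-and-log expansions are discussed in [13], and periods and tameness in [14]. The new results here are the distributional estimates, uniform in the order, their consequences, and the example of a fractional power.

A set or function is *subanalytic* (always in the global sense) if it can be defined from polynomials, and from analytic functions restricted to compact boxes, by equations, inequalities, Boolean operations and projections. This class is closed under algebraic operations, rational powers, composition, differentiation and limits. A *constructible* function is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. For complex functions these terms refer to the real and imaginary parts.

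Consider a finite set of unitarity diagrams and counterterms at bounded collision energy. Unstable lines inside loops carry complex masses $M^2-i\gamma f$. The rest of their self-energy is inserted as a vertex, as in [3,8]. Lines outside loops may carry any subanalytic $\Sigma(Q^2)$.

The cuts, the beam spectrum and the measured quantities $x=O(y)$ are subanalytic functions of the integration variables $y$. This includes fixed beam energies, cuts by polynomial inequalities and the Durham jet algorithm. We rescale so that $x\in I^d$, where $I=[-1,1]$. The result for a weight $\varphi$ may be defined in either of two ways.

*Cutoff form.* It is an iterated limit $\eta_1\to0,\ \eta_2\to0,\dots$ of a finite sum of absolutely convergent integrals $\int f(y,\gamma,\eta)\,\varphi(O(y,\eta))\,dy$, with $f$ constructible. The $\eta_i$ may be imaginary parts of stable propagators, photon masses, slicing parameters or inverse Pauli–Villars masses.

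*Dimensional form.* With Feynman parameters for the loops and scalar products for the phase space, each diagram is a sum of integrals

$$J=\int f(y,\gamma)\,\varphi(O(y))\prod_j h_j(y,\gamma)^{\lambda_j}\,dy,\qquad \lambda_j=\lambda_j^0+\varepsilon\lambda_j^1+\sigma,\tag{2}$$

with meromorphic prefactors in $\varepsilon$ and $\sigma$. Here $f$ is subanalytic and the $\lambda_j^0$ are rational. The $h_j$ are Symanzik polynomials, Gram determinants and tree denominators. They are bounded and subanalytic, as are their phases $\theta_j$, which the $i0$ prescription fixes.

The auxiliary analytic regulator $\sigma$ [15] makes (2) converge absolutely for large $\operatorname{Re}\sigma$. One continues in $\sigma$, takes the coefficient of $\sigma^0$, and then takes a Laurent coefficient in $\varepsilon$. The result is a finite sum of such numbers, with coefficients constructible in $\gamma$.

Suppose that for every $\gamma\in(0,1)$ either form defines a distribution $\varphi\mapsto\langle W_\gamma,\varphi\rangle$ supported in $I^d$. We then call $W_\gamma$ a *fixed-order probability*. This only requires that the resummed quantity exist. No condition is placed on the masses or on the Landau singularities.

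For a smooth weight, define

$$\|\varphi\|_m=\max_{0\le\alpha_j\le m}\ \sup_{[-2,2]^d}|\partial^\alpha\varphi|/\alpha!\,.$$

For $z\in\mathbb C^d$, put $\delta_j=\operatorname{dist}(z_j,I)$.

**Theorem 1.** *For every fixed-order probability there are integers $q,a\ge1$ and $n_0,K\ge0$, constants $C,\gamma_1>0$, and distributions $w_{nk}$ supported in $I^d$ with the following properties. Put $t=\gamma^{1/q}$, $\ell=|\ln\gamma|$ and*

$$W^{(N)}_\gamma=\sum_{0\le n<N}\ \sum_{k=0}^K t^{\,n-n_0}(\ln\gamma)^k\,w_{nk}.\tag{3}$$

*Let $0<\gamma<\gamma_1$ and $N\ge0$.*

*a) For every smooth weight,*

$$|\langle W_\gamma-W_\gamma^{(N)},\varphi\rangle|\le C^{N+1}\,t^{\,N-n_0}\ell^K\,\|\varphi\|_{aN+a+1}.\tag{4}$$

*b) If $\varphi$ is holomorphic and bounded on the set where all $\delta_j<r$, with $r\le1$, then*

$$|\langle W_\gamma-W_\gamma^{(N)},\varphi\rangle|\le (Cr^{-ad})^{N+1}\,t^{\,N-n_0}\ell^K\sup|\varphi|.\tag{5}$$

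*Hence the series converges to $\langle W_\gamma,\varphi\rangle$ for $t<r^{ad}/C$.*

*c) Let $L_N(x)=\kappa_N\prod_j(1-x_j^2/9)^N$, normalized to unit integral over $[-3,3]^d$. If $t<2^{-d}/C$, then*

$$W_\gamma(x)=\lim_{N\to\infty}\big\langle W^{(N)}_\gamma,\,L_N(x-\cdot)\big\rangle\tag{6}$$

*at every $x\in I^d$ near which $W_\gamma$ is a continuous function.*

We use three published results. In each of them $p$ ranges over a subanalytic parameter set $P$.

(A) *Integration* ([10], Theorem 1.3). If $f(p,y)$ is constructible and integrable in $y$ for every $p$, then $\int f\,dy$ is constructible.

(B) *Preparation* ([9]; [10], Sec. 2, for the cells adjacent to $\gamma=0$). Given finitely many subanalytic functions on $P\times(0,1)$, the set $P$ splits into finitely many subanalytic pieces. Over each piece, for $0<\gamma<b(p)$, each function has the form

$$a_0(p)\,\gamma^{r_0}\,U\big(a_1(p)\gamma^{r_1},\dots,a_l(p)\gamma^{r_l}\big).$$

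Here $b>0$ and the $a_i$ are subanalytic, and the $r_i$ are rational. The arguments of $U$ are bounded, and $U$ is analytic and positive on the closure of their range.

(C) *Rectilinearization* ([11], Theorem 1.5 and the remark after it). Given finitely many subanalytic functions of $(p,y)$, their domain splits into finitely many pieces, up to sets whose fibres have measure zero. Each piece has subanalytic coordinates $(y',v)\in Y_p\times(0,1)^k$, with $Y_p$ bounded. In these coordinates each function, and the Jacobian, has the form

$$c(p)\,v_1^{n_1}\cdots v_k^{n_k}\,u(p,y',v).$$

The integers $n_i$ do not depend on $p$, and $c,u$ are subanalytic. For each $p$, the function $u$ is positive and analytic on the closure of $Y_p\times(0,1)^k$.

The first lemma is a standard consequence of (B).

**Lemma 1.** *Let $F$ be constructible on $P\times(0,1)$. There are $q,n_0,K$ and subanalytic functions $0<\rho(p)<1\le B(p)$ such that, for $t=\gamma^{1/q}<\rho(p)$,*

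$$t^{n_0}F(p,\gamma)=\sum_{n\ge0}\sum_{k=0}^K c_{nk}(p)\,t^n(\ln\gamma)^k,\qquad |c_{nk}|\le B\rho^{-n}.\tag{7}$$

*The $c_{nk}$ are constructible.*

*Proof.* Apply (B) to the subanalytic functions from which $F$ is built, and let $q$ be a common denominator of all exponents. Boundedness forces $r_i\ge0$ for $i\ge1$ unless $a_i=0$.

By compactness, $U$ and $\ln U$ extend holomorphically and boundedly to a fixed complex neighbourhood of the closed range. Choose a subanalytic $\rho(p)$ so small that $\rho^q<b$ and the arguments remain in this neighbourhood for complex $|t|\le\rho$. Then $U$ and $\ln U$ are holomorphic in that disc, with constructible Taylor coefficients.

The logarithm of a prepared positive function is $\ln a_0+r_0\ln\gamma+\ln U$, and $|\ln a_0|\le a_0+1/a_0$. Multiplying out and using Cauchy's inequalities gives (7). ∎

In particular, if $\lim_{\gamma\to0}F$ exists for every $p$, it equals $c_{n_0,0}$ and is constructible.

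Let $Z=\{z\in\mathbb C^d:\ 0<\delta_j<3\text{ for all }j\}$. Define the Cauchy transform

$$F(z,\gamma)=\langle W_\gamma,\varphi_z\rangle,\qquad\varphi_z(x)=\prod_j(z_j-x_j)^{-1}.\tag{8}$$

It is holomorphic in $z\in Z$.

**Lemma 2.** *$F$ is constructible on $Z\times(0,1)$.*

*Proof.* The function $\varphi_z(O(y))$ is subanalytic. In the cutoff form, the claim therefore follows from (A) and the remark on limits, applied to each $\eta_i$ in turn.

In the dimensional form, write $h_j^{\lambda_j}=|h_j|^{\lambda_j}e^{i\lambda_j\theta_j}$. Apply (C), with $p=(z,\gamma)$, to the $|h_j|$, the $\theta_j$, and the real and imaginary parts of $f\varphi_z$. After dropping vanishing terms, $J$ is a finite sum of expressions

$$c(p)\prod_j b_j(p)^{\lambda_j}\int_{Y_p}dy'\int_{(0,1)^k}dv\ \prod_i v_i^{s_i(\lambda)}\,V(p,y',v,\lambda),$$

where the $s_i$ are affine and independent of $p$.

Since $|h_j|$ and $\theta_j$ are bounded, their exponents in (C) are non-negative. Thus the slopes of the $s_i$ are non-negative, and $V$ is analytic on the closed domain of integration and entire in $\lambda$. A constant $s_i$ exceeds $-1$, because $J$ converges for large $\sigma$. Every other $s_i$ depends on $\sigma$, and for it we use

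$$\int_0^1v^sV\,dv=\frac1{s+1}\Big(V|_{v=1}-\int_0^1v^{s+1}\partial_vV\,dv\Big)$$

repeatedly, until all exponents exceed $-1$ at $\lambda=\lambda^0$.

This writes $J$ as a finite sum of ratios. Each denominator is a product of affine factors independent of $p$, and each numerator is holomorphic at $\lambda^0$. The Taylor coefficients of a numerator are absolutely convergent integrals of subanalytic functions times logarithms of subanalytic functions. Here we use that $\lambda^0$ is rational and that the $\theta_j$ are bounded. These coefficients are constructible by (A). Each required Laurent coefficient is a finite linear combination of them. ∎

**Lemma 3.** *Let $H\ge0$ be subanalytic on $Z\times(0,1)$. For some even integer $a\ge2$, the integral $\int_ZH^{2/a}$ is finite for all $\gamma$ and grows at most like a power of $1/\gamma$ as $\gamma\to0$.*

*Proof.* By (A), the volume of $\{z\in Z:H(z,\gamma)>1/\eta\}$ is constructible in $(\gamma,\eta)$. It tends to zero with $\eta$, since $Z$ is bounded. Apply Lemma 1 with $\eta$ as the small variable. For each $\gamma$ the volume is $O(\eta^{1/q'}|\ln\eta|^{K'})$, with $q'$ independent of $\gamma$. Hence $H^{1/(2q')}$ is integrable. Its integral is constructible by (A), so Lemma 1 bounds it by a power of $1/\gamma$. ∎

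*Proof of Theorem 1.* Apply Lemma 1 to the function (8), with $P=Z$. At this stage we have no uniform lower bound on $\rho(z)$, and the $c_{nk}$ could be singular inside $Z$.

Choose a subanalytic majorant $H\ge|F|$, and apply Lemma 3 to $H+B+1/\rho$. Increasing $n_0$ only shifts the coefficients in (7) and preserves their bound. We may therefore assume that

$$A=t^{n_0}H+2(K+1)B,\qquad E=2/\rho$$

satisfy

$$\int_ZA^{2/a}\le C_0,\qquad\int_ZE^{2/a}\le C_0\tag{9}$$

uniformly for $\gamma<\gamma_1$, where $\gamma_1\le1/e$.

Let $R_N$ be $t^{n_0}F$ minus the terms of (7) with $n<N$. Then

$$|R_N|\le A\,E^N\,t^N\ell^K\tag{10}$$

for *all* $z\in Z$ and $\gamma<\gamma_1$. If $t\le\rho/2$, this follows by summing the tail of (7). If $t>\rho/2$, then $Et>1$. We then bound $t^{n_0}F$ and the finite sum separately, using $(t/\rho)^n\le2^{-n}(Et)^N$ for $n<N$.

Now let $u$ be holomorphic on $Z$, with $|u|\le AE^N$ almost everywhere. The value of $\ln|u|$ at the centre of a polydisc in $Z$ is at most its mean over the polydisc. If the polydisc has volume $\mathcal V$, Jensen's inequality and (9) bound the means of $\ln A$ and of $\ln E$ by $\frac a2\ln(C_0/\mathcal V)$. Hence, at the centre,

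$$|u|\le(C_0/\mathcal V)^{a(N+1)/2}.\tag{11}$$

We next show that every $c_{nk}$ agrees almost everywhere with a holomorphic function. Order the pairs $(n,k)$ by increasing $n$ and then by decreasing $k$, and assume the claim for all earlier pairs. Consider

$$u_\gamma=\frac{R_n-\sum_{k'>k}c_{nk'}t^n(\ln\gamma)^{k'}}{t^n(\ln\gamma)^k}
=\frac{R_{n+1}}{t^n(\ln\gamma)^k}+\sum_{k'\le k}c_{nk'}(\ln\gamma)^{k'-k}.$$

By the first expression, $u_\gamma$ agrees almost everywhere with a holomorphic function. By the second expression and (10), it tends to $c_{nk}$ as $\gamma\to0$, and $|u_\gamma|\le\text{const}\cdot AE^{n+1}$. By (11), the holomorphic representatives are locally bounded, uniformly in $\gamma$. Montel's theorem completes the induction.

Replace each $c_{nk}$ by its holomorphic representative. For a point with all $\delta_j<2$, apply (11) to the polydisc with radii $\delta_j/2$. With $\Pi=\prod_j\delta_j$, this gives

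$$|c_{nk}(z)|\le(C_1\Pi^{-a})^{n+1},\qquad|R_N(z,\gamma)|\le(C_1\Pi^{-a})^{N+1}t^N\ell^K.\tag{12}$$

To pass to distributions we use almost analytic extensions (cf. [16], Sec. 3.1). Fix a smooth function $\chi(x+iy)$ supported in $|x|<2$, $|y|<1$, and equal to 1 for $|x|\le3/2$, $|y|\le1/2$. In one variable put

$$\varphi_m(z)=\chi(z)\sum_{l\le m}\varphi^{(l)}(x)\,(iy)^l/l!\,.$$

Where $\chi=1$, we have $\bar\partial\varphi_m=\varphi^{(m+1)}(x)(iy)^m/(2\,m!)$. Where $\bar\partial\chi\ne0$, we have $\delta\ge1/2$. Applying the construction in every variable therefore gives

$$|\bar\partial_1\cdots\bar\partial_d\,\varphi_m|\le C_2^{m+1}\,\Pi^m\,\|\varphi\|_{m+1}.\tag{13}$$

For a holomorphic $u=O(\Pi^{-m})$, define a distribution by

$$\langle[u],\varphi\rangle=(-1/\pi)^d\int u\ \bar\partial_1\cdots\bar\partial_d\,\varphi_m\ d^{2d}z.$$

Raising $m$ in the variable $z_j$ changes $\varphi_m$ by $O(|y_j|^{m+1})$. By Stokes' theorem this does not change the integral. Taking $m$ larger than the order of $W_\gamma$, the Cauchy–Pompeiu formula gives $[F]=W_\gamma$.

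Set $w_{nk}=[c_{nk}]$. Then (12) and (13), with $m=a(N+1)$, prove (4). By (4), each $w_{nk}$ is a limit of linear combinations of $W_\gamma$ and the earlier coefficients. It is therefore supported in $I^d$.

For holomorphic $\varphi$, Cauchy's formula gives

$$\langle W_\gamma,\varphi\rangle=(2\pi i)^{-d}\oint F\varphi\,d^dz$$

over the contours $\delta_j=r/2$. Inserting (12) gives an expansion with the remainder (5), after enlarging $C$. Its coefficients are $\langle w_{nk},\varphi\rangle$, since a power-and-log expansion is unique.

Finally, fix $x\in I^d$ and apply (5) with $r=1$ to $\varphi=L_N(x-\cdot)$. Here $|x_j-z_j|\le3$ and $\kappa_N=O(N^{d/2})$, so $\sup|\varphi|=O(N^{d/2}2^{dN})$. Thus $\langle W_\gamma-W_\gamma^{(N)},\varphi\rangle\to0$ when $2^dCt<1$.

It remains to show that $\langle W_\gamma,L_N(x-\cdot)\rangle\to W_\gamma(x)$. Split $W_\gamma$ into a continuous part near $x$ and a distribution supported away from $x$. The first part gives $W_\gamma(x)$, because $L_N$ is an approximate identity (Landau's kernel). The second gives zero, because every derivative of $L_N(x-\cdot)$ is exponentially small near its support. ∎

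We now show that the integer $q$ cannot be dispensed with, even for smooth weights. Consider five stable scalars $1,\dots,5$ and four unstable scalars $Z,X,X',Y$ in four dimensions. From here on $Z$ denotes a particle. Take the vertices

$$q_1\bar q_2Z,\quad ZXX'3,\quad X12,\quad X'45,\quad ZY15,\quad Y234,$$

each with a real non-zero coupling proportional to $g$. Each unstable field has a constant $\Sigma=if_e$ with arbitrary $f_e>0$.

Two tree diagrams contribute to $q_1\bar q_2\to12345$. Up to real constants in front of each term, the amplitude is

$$\mathcal A=g^4\Delta_Z(s)\,\Delta_X(s_{12})\,\Delta_{X'}(s_{45})+g^3\Delta_Z(s)\,\Delta_Y(s_{234}),\tag{14}$$

where $s_S=(\sum_{i\in S}p_i)^2$ and $s=s_{12345}$. Choose the masses

$$m_1^2=m_5^2=35,\quad m_2^2=m_4^2=3,\quad m_3^2=64,$$
$$M_X^2=M_{X'}^2=60,\quad M_Y^2=144,\quad M_Z^2=576.$$

All decays in (14) are open, none is at threshold, and there are no $t$-channel lines. All four resonances are on shell at the collinear point $p^0$ given, in components $(E,p_z)$, by

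$$p_1=(6,1),\quad p_2=(2,1),\quad p_3=(8,0),\quad p_4=(2,-1),\quad p_5=(6,-1).\tag{15}$$

We integrate over the five mass shells independently, so the collision energy is smeared as well.

**Theorem 2.** *Let $\varphi\ge0$ be smooth, positive at $p^0$, and supported sufficiently close to $p^0$. Then the expansion of $\int\varphi\,|\mathcal A|^2\prod_i d^3p_i/2E_i$ contains the power $g^{19/2}$ with non-zero coefficient.*

The proof uses a reduction to one oscillatory integral.

**Lemma 4.** *Let $u_1,\dots,u_l$ be smooth real functions vanishing at $p^0$. Let $\varphi$ have sufficiently small support near $p^0$, and put $\mathcal I(\gamma)=\int\varphi\prod_e(u_e+i\gamma)^{-1}$.*

*a) Suppose the $du_e$ are independent at $p^0$, or obey just one relation $\sum\nu_e\,du_e=0$ whose coefficients include both signs. Then $\mathcal I$ is smooth up to $\gamma=0$.*

*b) Suppose there is just one relation and all $\nu_e>0$. Then, up to a function smooth at $\gamma=0$,*

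$$\mathcal I=(-i)^l(2\pi)^{l-1}\int_0^\infty e^{-\gamma S}G(S)\,dS,\qquad G(S)=\int\varphi\,e^{iSu_l}\prod_{e<l}\delta(u_e-u_l).\tag{16}$$

*Proof.* Introducing proper times gives

$$\mathcal I=(-i)^l\int_{\alpha_e>0}e^{-\gamma\sum\alpha_e}\,\hat\varphi(\alpha)\,d\alpha,\qquad\hat\varphi(\alpha)=\int\varphi\,e^{i\alpha\cdot u}.$$

By non-stationary phase, $\hat\varphi$ decays faster than any power outside a narrow double cone around $\pm\nu$. If there is no relation, it does so in all directions. In case a) it therefore decays rapidly throughout the orthant, and we may differentiate in $\gamma$ under the integral.

In case b), replacing the orthant by the half-space $S=\sum\alpha_e>0$ adds only a smooth function, for the same reason. Write $\alpha\cdot u=Su_l+\sum_{e<l}\alpha_e(u_e-u_l)$. The differences $u_e-u_l$ have independent differentials, because $\sum\nu_e\ne0$. Fourier inversion in $\alpha_1,\dots,\alpha_{l-1}$ gives (16). ∎

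*Proof of Theorem 2.* A combination $\sum_S\mu_Ss_S$ is stationary on the mass shells precisely when $\sum_{S\ni i}\mu_S\sum_{j\in S}p_j$ is parallel to $p_i$ for each $i$. At (15), the conditions for $i=1,5$ give $\mu_{12}=\mu_{45}=6\mu_{12345}$. Those for $i=2,4$ give $\mu_{234}=-4\mu_{12345}$, and the one for $i=3$ holds automatically. Up to a factor, the only stationary combination is thus

$$\Phi=s+6s_{12}+6s_{45}-4s_{234}.\tag{17}$$

Define

$$u_1=\frac{s-576}{f_Z},\quad u_2=\frac{s_{12}-60}{f_X},\quad u_3=\frac{s_{45}-60}{f_{X'}},\quad u_4=\frac{144-s_{234}}{f_Y}.$$

Their differentials obey exactly one relation, and all its coefficients are positive. We shall use the identity

$$\frac1{u^2+\gamma^2}=\frac i{2\gamma}\Big(\frac1{u+i\gamma}+\frac1{-u+i\gamma}\Big).\tag{18}$$

Each squared diagram involves at most three of the $u_e$, whose differentials are independent. By (18) and Lemma 4a, the squares give only integer powers of $g$.

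In the interference term, apply (18) to $|\Delta_Z|^2$. The part with $-u_1$ again falls under Lemma 4a. The remaining part is a non-zero real constant times

$$g^7\gamma^{-1}\operatorname{Re}\,[\,i\,\mathcal I(\gamma)\,],\tag{19}$$

where $\mathcal I$ has $l=4$ and falls under Lemma 4b.

We need the behaviour of the phase $h=u_4$ on the manifold $u_1=u_2=u_3=u_4$. On this manifold $h$ is a positive multiple of $\Phi-\Phi(p^0)$. Near $p^0$ we use the following fifteen coordinates:

- five Lorentz parameters, on which the $u_e$ do not depend;
- four rapidity differences;
- the transverse momenta $w=(w_1,w_2,w_3)\in\mathbb R^6$, in the frame where $w_4=w_5=0$.

The $u_e$ are even in $w$. The three constraints fix three rapidity differences, so $h=h(v,w)$ depends on one longitudinal variable $v$ and is even in $w$.

Consider first the transverse directions. On the mass shells, $\Phi=\sum\Omega_{ij}\,p_i\cdot p_j+\text{const}$, where

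$$\Omega=\begin{pmatrix}-5&7&1&1&1\\7&-9&-3&-3&1\\1&-3&0&-3&1\\1&-3&-3&-9&7\\1&1&1&7&-5\end{pmatrix}.$$

The off-diagonal entries are read off from (17). The diagonal has been chosen so that $\sum_j\Omega_{ij}p_j=0$ at (15). The part of $\Phi$ quadratic in $w$ is therefore $-\sum_{i,j\le3}\Omega_{ij}\,w_i\cdot w_j$. This $3\times3$ block has determinant $12$, so the form is non-degenerate. Each eigenvalue occurs twice, so its signature is $\pm2$ or $\pm6$.

Next put $w=0$. The order of vanishing of $h(v,0)$ is the multiplicity of the common zero of $u_1,\dots,u_4$ in the four rapidity differences. This multiplicity does not depend on the order in which the equations are solved, so we may impose $u_2=u_3=0$ first. These two equations fix the relative rapidities within the pairs $(12)$ and $(45)$.

Up to an overall boost, the remaining freedom is to boost the two pairs by $-\theta$ and $+\theta$ and to set $p_3=(E,v')$, with $E=\sqrt{64+v'^2}$. Then $p_2+p_4=(b_1,0)$ and $p_1+p_2+p_4+p_5=(b_2,0)$, where

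$$b_1=4\cosh\theta-2\sinh\theta,\qquad b_2=16\cosh\theta-4\sinh\theta.$$

Consequently

$$s_{234}=b_1^2+2b_1E+64,\qquad s=b_2^2+2b_2E+64.$$

The equation $s=576$ gives $E=8+6\theta-11\theta^2+O(\theta^3)$, and hence $\theta=v'^2/96+O(v'^4)$. Substituting,

$$s_{234}-144=-60\,\theta^2+O(\theta^3).$$

This vanishes to exactly fourth order in $v'$, so the multiplicity is four.

By the Morse lemma with parameter $v$, there are coordinates in which $h=\pm v^4+\mathcal Q(w)$, where $\mathcal Q$ is a quadratic form with the signature found above. Stationary phase now gives

$$G(S)\sim S^{-13/4}\sum_{j\ge0}G_j\,S^{-j/2},\qquad G_0=\pm i\,e^{\pm i\pi/8}\,|G_0|\ne0.$$

The quartic variable supplies $e^{\pm i\pi/8}S^{-1/4}$ and the six transverse variables supply $\pm iS^{-3}$, with independent signs. The coefficient $G_0$ is non-zero because $\varphi\ge0$ and $\varphi(p^0)>0$.

Taking the Laplace transform in (16), we obtain

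$$\mathcal I=\text{polynomial}+(2\pi)^3\,\Gamma(-\tfrac94)\,G_0\,\gamma^{9/4}+O(\gamma^{11/4}).$$

Since $|\operatorname{Re}(iG_0)|=|G_0|\cos(\pi/8)\ne0$, the expression (19) contains $g^7\gamma^{5/4}=g^{19/2}$. ∎

**Discussion**

**1)** The coefficients in (3) are unique and do not depend on the weight. Any valid counterterm construction for the same quantity must therefore reproduce them. In particular, the expansion of a single propagator with analytic self-energy [1] is a convergent series on analytic weights. So is the expansion of the one-photon diagram of [1] with constant widths. Theorem 1 also covers any number of soft photons, Coulomb exchanges and collision energies exactly at threshold, with no separate analysis of their overlaps.

**2)** Suppose that two fixed-order probabilities, computed for instance in different gauges, differ by $O(\gamma^\beta)$ on each polynomial weight. By uniqueness and the density of polynomials, their coefficient distributions agree at all exponents below $\beta$. Whenever the resummed calculation is gauge independent, as the complex-mass scheme is designed to be, every $w_{nk}$ is gauge independent too. This extends the argument of [1] to thresholds and fractional orders.

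Convergence also gives the converse. By (5), the interval of convergence is the same for all polynomial weights. Two fixed-order probabilities with the same coefficients thus coincide for all small $\gamma$. The expansion misses no exponentially small terms.

**3)** Ref. [1] proposed recovering a continuous line shape from the singular coefficients, by analogy with Fejér summation. Eq. (6) does this explicitly, with a proof of convergence. The procedure is linear in the $w_{nk}$, so it preserves their gauge independence. It needs no assumed Breit–Wigner form.

**4)** Smoothness alone is not enough for convergence. In the expansion of $\int\varphi\,d\tau/(\tau^2+\gamma^2)$, the coefficient of $\gamma^{2n-1}$ is $(-1)^n\pi\varphi^{(2n)}(0)/(2n)!$. By Borel's lemma, these numbers can be arbitrary for a smooth $\varphi$. The same formula shows that the radius of convergence must shrink with $r$.

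For Gevrey weights, which may have compact support, (4) still gives exponential accuracy. If $\|\varphi\|_m\le c_1^{m+1}(m!)^\beta$ with $\beta>0$, truncation at $N\propto t^{-1/(a\beta)}$ leaves an error $O(\exp[-c_2t^{-1/(a\beta)}])$ for some $c_2>0$.

**5)** Ref. [1] states that only integer powers of $g$ occur away from non-zero thresholds and $t$-channel singularities. Theorem 2 shows that this fails, unless "threshold" also includes singularities of interference terms that neither squared diagram has. The masses in the example are tuned. The configuration was suggested by the cusp singularities of planar bar linkages; higher roots in loop amplitudes are discussed in [17].

With sharp cuts, no single $q$ serves for all problems. The cut $\tau>y^n$, with $0<y,\tau<1$ and $n\ge2$, turns one resonance into

$$\int_0^1\frac{\tau^{1/n}\,d\tau}{\tau^2+\gamma^2}=\frac{\pi\,\gamma^{1/n-1}}{2\cos(\pi/2n)}+O(1).$$

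We do not know whether $q$ can be arbitrarily large without cuts.

**6)** Theorem 1 concerns the expansion in the widths of a fixed finite set of resummed diagrams. It does not assert that the loop expansion converges, and it does not estimate the omitted diagrams. The constants $C$, $a$ and $\gamma_1$ depend on the process and have not been computed. Whether a physical width lies inside the radius of convergence must therefore be checked case by case.

**References**

[1] F.V. Tkachov, *Perturbation theory with unstable fundamental fields*, hep-ph/9802307; see also hep-ph/0001220.

[2] M. Veltman, Physica 29 (1963) 186.

[3] M.L. Nekrasov, hep-ph/0002184.

[4] M.L. Nekrasov, arXiv:0709.3046.

[5] M.L. Nekrasov, arXiv:1006.3952; arXiv:1201.5053.

[6] D. Anselmi, arXiv:2201.00832; I. Corral Lorences, Z. Liu, G. Panico and A. Wulzer, arXiv:2611.26844, Appendix D.

[7] M. Beneke, A.P. Chapovsky, A. Signer and G. Zanderighi, Phys. Rev. Lett. 93 (2004) 011602.

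[8] A. Denner, S. Dittmaier, M. Roth and L.H. Wieders, Nucl. Phys. B724 (2005) 247.

[9] J.-M. Lion and J.-P. Rolin, Ann. Inst. Fourier 47 (1997) 859; G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. 44 (2000) 884.

[10] R. Cluckers and D.J. Miller, Duke Math. J. 156 (2011) 311, arXiv:0911.4373.

[11] R. Cluckers and D.J. Miller, J. Funct. Anal. 264 (2013) 1599, arXiv:1209.3439.

[12] M.F. Atiyah, Comm. Pure Appl. Math. 23 (1970) 145; D. Barlet, Invent. Math. 68 (1982) 129.

[13] V.A. Smirnov, Phys. Lett. B465 (1999) 226; T.Yu. Semenova, A.V. Smirnov and V.A. Smirnov, arXiv:1809.04325; *Critical points and asymptotic expansions of Feynman integrals*, arXiv:2612.41201.

[14] C. Bogner and S. Weinzierl, arXiv:0711.4863; M.R. Douglas, T.W. Grimm and L. Schlechter, arXiv:2210.10057.

[15] E.R. Speer, J. Math. Phys. 9 (1968) 1404.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

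[17] J.L. Bourjaily, C. Vergu and M. von Hippel, arXiv:2208.12765.
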